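# Decorated affine MV polytopes from Littelmann paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig showed that, in finite type, the vertices of a Mirković–Vilonen (MV) polytope are the endpoints of the galleries obtained by repeatedly flipping an LS gallery. We extend this to the whole decorated MV polytope in every affine type, twisted or not. Each flip uses a height function on the path, whose global minimum gives an edge length. We prove that its bounded local minima are eventually the parts of the decorating partitions. This answers a question of Bozec and Gaussent.

## 1. Introduction

### Previous results

For a semisimple group, Ehrig [E] proved that the MV polytope of an LS gallery is the convex hull of the endpoints of its flipped galleries $\Xi_w$, $w\in W$.

Affine MV polytopes were defined in [BKT] for symmetric types and in [TW] for all types; see also [MT2]. They consist of a lower half, an upper half, and partitions decorating the imaginary edges. Without the partitions, the polytope does not determine the crystal element.

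The best extension of Ehrig's theorem that I know is due to Bozec and Gaussent [BG]. They obtain the lower half from flipped LS paths and relate these paths to retractions of the masure. For $\widehat{\mathfrak{sl}}_2$ they also read the partitions from "zigzags" of a special class of paths, to which the general case reduces. They ask how to recover the decorations in arbitrary affine type. The recent dictionary [A+] between decorated polytopes and Kleshchev multipartitions is also confined to $\widehat{\mathfrak{sl}}_2$.

### Setting

Let $\mathfrak g$ be any affine Kac–Moody algebra, with root lattice $Q$, null root $\delta$ and Weyl group $W$. Put $V=\mathbb RQ/\mathbb R\delta$. The real weights of level one, modulo $\delta$, form a Euclidean affine space $E$ over $V$. A weight $\nu$ of level $\ell>0$ gives the point $\bar\nu=\nu/\ell\in E$.

Real coroots are affine functions on $E$. Their zero sets, the *walls*, cut $E$ into alcoves $wA_0$. There is a reduced finite root system $\Sigma\subset V^*$ such that, for a suitable origin, the walls are the hyperplanes $a=k$ with $a\in\Sigma$, $k\in\mathbb Z$ [Bo].

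The real roots whose walls are parallel to $\ker a$ form a system $\Phi_a$ of type $A_1^{(1)}$ or $A_2^{(2)}$. Let $\delta_a$ be its null root. Put $d_\beta=2$ if $\beta$ is a short root of a $\Phi_a$ of type $A_2^{(2)}$, and $d_\beta=1$ otherwise.

A *line* $L$ is a map $R\mapsto p-R\theta$, with $p\in A_0$ and $\theta\in V$ regular, that meets the walls one at a time. Let $\beta_1,\beta_2,\dots$ (the *lower* roots) and $\beta_{-1},\beta_{-2},\dots$ (the *upper* roots) be the positive roots of the walls met as $R\to+\infty$ and $R\to-\infty$. Let $A_n$ be the alcove reached after crossing $\beta_1,\dots,\beta_n$. Let $C\ni\theta$ be the Weyl chamber of $\Sigma$, with simple roots $\Pi$. Call $L$ *generic* if $a(\theta)/a'(\theta)\notin\mathbb Q$ for all non-proportional $a,a'\in\Sigma$.

The convex order $\beta_1\prec\beta_2\prec\dots\prec\delta\prec\dots\prec\beta_{-1}$ selects an edge path from the bottom to the top of the MV polytope of $b\in B(\infty)$. Its edges are
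$$c_1\beta_1,\ c_2\beta_2,\ \dots,\ |\boldsymbol\lambda|,\ \dots,\ c_{-1}\beta_{-1},\qquad\text{where } |\boldsymbol\lambda|:=\sum_{a\in\Pi}|\lambda^a|\,\delta_a .$$
Here $\lambda^a$ is the partition attached to the ray of $\overline C$ not contained in $\ker a$, normalised as in [TW]. We call $((c_n),\boldsymbol\lambda)$ the *$L$-datum* of $b$. Every vertex and every decoration occurs for some generic line.

Let $\mathcal P$ be the set of concatenations $\pi:[0,T]\to\mathfrak h^*_{\mathbb R}$ of LS paths whose shapes $\Lambda^{(1)},\dots,\Lambda^{(T)}$ are dominant integral of positive level. The connected component of $\pi$ is a highest weight crystal $B(\kappa(\pi))$, so $\pi$ defines $b(\pi)\in B(\infty)$. Let $\mathrm{Pol}(\pi)$ be its MV polytope, placed with bottom vertex $\operatorname{wt}\pi=\pi(T)$ and top vertex $\kappa(\pi)$. Write $\pi_\mu$ for the straight path to $\mu$.

For a real root $\beta$, put $h(t)=\langle\pi(t),\beta^\vee\rangle$ and define the *flip*
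$$F_\beta\pi(t)=\pi(t)+(r(0)-r(t))\beta,\qquad r(t)=h(t)-\min_{s\ge t}h(s).$$
It applies $s_\beta$ to the direction of $\pi$ wherever $r>0$. Given $L$, set
$$\pi_0=\pi,\qquad \pi_n=F_{\beta_n}\pi_{n-1},\qquad h_n(t)=\langle\pi_{n-1}(t),\beta_n^\vee\rangle .$$
The $\pi_n$ are Ehrig's $\Xi_w$, with raising operators replaced by lowering operators as in [BG].

**Theorem.** *Let $\pi\in\mathcal P$, let $((c_n),\boldsymbol\lambda)$ be the $L$-datum of $b(\pi)$, and put $K=\operatorname{ht}(\sum_j\Lambda^{(j)}-\operatorname{wt}\pi)$.*

**(A) Lower half.** *For $n\ge1$, $c_n=-\min h_n$.*

**(B) Decorations.** *Let $L$ be generic and $n$ sufficiently large. List, with multiplicity, the values $\le K$ that $h_n$ takes at its local minima in $(0,T]$. If $\beta_n\in\Phi_a$ with $a\in\Pi$, this list is*
$$d_{\beta_n}\lambda^a_1,\quad d_{\beta_n}\lambda^a_2,\quad d_{\beta_n}\lambda^a_3,\ \dots$$
*Otherwise it is empty. The values at all other local minima in $(0,T]$ tend to infinity with $n$.*

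**(C) Upper half.** *Fix a positive integer $M\ge\max_i\varepsilon_i(\pi)$. The function*
$$\pi^\dagger(t)=\kappa(\pi_{t\rho}*\pi)-\kappa(\pi),\qquad t\in[0,M]\cap\mathbb Q,$$
*with $\kappa$ extended by homogeneity, extends to an LS path of shape $M\rho$, and $b(\pi^\dagger)=b(\pi)^*$. Consequently*
$$\mathrm{Pol}(\pi)=\operatorname{conv}\bigcup_{L,\,n\ge 0}\bigl\{\operatorname{wt}\pi_n,\ \ \operatorname{wt}\pi+M\rho-\operatorname{wt}\pi^\dagger_n\bigr\}.$$

Part (B) is the main new result. It holds in all affine types and for every path in $\mathcal P$; the threshold for $n$ is not made explicit. For LS paths, (A) is the result of [E, BG]. Part (C) completes the polytope. Its formula is suggested by van Leeuwen's jeu de taquin [vL] and the commutor of [KT].

**Example.** In $\widehat{\mathfrak{sl}}_2$, take $\xi=f_1f_0\pi_{\Lambda_0}$, $\pi=\xi*\xi$ and $\beta_n=\alpha_0+(n-1)\delta$. The local minima of $h_n$ have values $1$ and $n+1$. Accordingly, $b(\pi)=f_1f_0f_1\cdot1$ has $\lambda=(1)$.

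To prove (B), we show that $\pi_n$ eventually begins with an explicit "comb" of zigzags, labelled by a multipartition $Z$ (§5). We then prove $Z=\boldsymbol\lambda$ by counting and by scaling limits (§6). The idea of looking at zigzags comes from [BG]. The near/far dichotomy in §5 is modelled on [LS].

## 2. Quoted results

### Crystals and paths

We use the following facts from [K1, K2, L]. Concatenation is the tensor product, in Kashiwara's convention. The map $b:B(\kappa)\to B(\infty)$ commutes with the $e_i$, and its image is defined by $\varepsilon_i^*\le\langle\kappa,\alpha_i^\vee\rangle$ for all $i$. The *Kashiwara embedding*
$$B(\infty)\to B(\infty)\otimes B_i,\qquad b\mapsto e_i^{*\max}b\otimes b_i(-\varepsilon_i^*(b)),$$
is strict. We write $1$ for the highest element of $B(\infty)$.

For $h=\langle\pi,\alpha_i^\vee\rangle$, the definition of the root operators gives (compare [BBO])
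$$e_i^{\max}\pi(t)=\pi(t)-\bigl(\min_{s\le t}h\bigr)\alpha_i,\qquad f_i^{\max}\pi=s_iF_{\alpha_i}\pi. \tag{1}$$

For an alcove $A=wA_0$, an *$A$-path* is an element of $w\mathcal P$. All notions are transported by $w$, so everything below holds with any base alcove. The multipartition of an $A$-path is always taken with respect to the fixed chamber $C$.

Let $\operatorname{dist}_A(\nu)$ be the number of walls strictly separating $\bar\nu$ from $A$. This is the rank function of the Bruhat order on $W\Lambda$ based at $A$. An LS path of shape $M\Lambda$ for $A$, run on $[0,M]$, is given by directions $\nu_0,\dots,\nu_m\in W\Lambda$ and times $0<t_1\le\dots\le t_m<M$. At the $j$-th *fold* we require
$$\nu_j=s_{\gamma_j}\nu_{j-1},\qquad \operatorname{dist}_A\nu_j=\operatorname{dist}_A\nu_{j-1}-1,\qquad q_j:=t_j\langle\nu_j,\gamma_j^\vee\rangle\in\mathbb Z_{>0},$$
where $\gamma_j$ is a real root positive on $A$. On $[t_j,t_{j+1}]$ the path equals
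$$t\nu_j-\sum_{k\le j}q_k\gamma_k. \tag{2}$$

### Polytopes

The next three facts are from [TW]; see also [MT2, Theorem 3.12], and [MT1, §2.2] for the formula for $\sigma_i$. These papers use $B(-\infty)$, so our polytopes are the negatives of theirs.

**(M1)** The $L$-datum is a bijection from $B(\infty)$ onto the pairs of a finitely supported family $(c_n)$ in $\mathbb N$ and a multipartition. The quantities $\boldsymbol\lambda$, $D=\sum_{n>0}c_n\beta_n$ and $U=\sum_{n<0}c_n\beta_n$ depend only on $b$ and $C$, and $-\operatorname{wt}b=D+|\boldsymbol\lambda|+U$.

**(M2)** If $\beta_1=\alpha_i$, then $c_1=\varepsilon_i$, and $f_i$ raises $c_1$ by one and changes nothing else. The same holds for $\beta_{-1}$, $c_{-1}$ and the starred operators.

**(M3)** Saito's bijection $\sigma_i:\{\varepsilon_i=0\}\to\{\varepsilon_i^*=0\}$ has inverse $*\sigma_i*$. It is given by $\sigma_ib=e_i^{*\max}f_i^kb$ for any $k\ge\varepsilon_i^*(b)+\langle\operatorname{wt}b,\alpha_i^\vee\rangle$. If $\beta_1=\alpha_i$, then the $s_iL$-datum of $\sigma_ib$ is the image under $s_i$ of the $L$-datum of $b$. Here $s_iL$ is rebased in $A_0$.

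We also need one rank-two transition. Fix $a\in\Pi$, and let $\gamma',\gamma''$ be the simple roots of $\Phi_a$. Let $L'$ be a line with direction in $s_aC$, and identify $s_a\Pi$ with $\Pi$. Let $\boldsymbol\mu$ be a multipartition and $z\ge\mu^a_1$ a positive integer. Write $\boldsymbol\mu\cup z$ for the result of adding the part $z$ to $\mu^a$.

**(M4)** Suppose that the $L$-datum of $b$ is one of the following:

- $\boldsymbol\mu\cup z$ with no real part, in which case put $\gamma=z\delta_a$;
- $\boldsymbol\mu$ together with one upper root $\gamma\in\Phi_a$ of coefficient $1$, where $\gamma-z\delta_a\in\mathbb N\gamma'+\mathbb N\gamma''$.

Write $\gamma=m'\gamma'+m''\gamma''$. Then the $L'$-datum of $b$ consists of $\boldsymbol\mu$, the coefficient $m'$ at $\gamma'$, and the coefficient $m''$ at $\gamma''$.

To see this, note that the edge paths of $L$ and $L'$ are the two sides of the (possibly degenerate) 2-face normal to the common wall of $C$ and $s_aC$. The partitions not indexed by $a$ belong to rays common to both chambers. After removing them, the face is a rank-two MV polygon [TW, Theorem B], and such a polygon is determined by either side [BDKT].

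The polygon asserted in (M4) is a parallelogram with two sides $|\mu^a|\delta_a$, surmounted by a triangle with sides $m'\gamma'$, $m''\gamma''$, $\gamma$. This shape satisfies the diagonal conditions (i), (ii) of the definition in [MT1, §3.3]. Its normalised width is $z$ in the first case and at least $z$ in the second, which gives conditions (iii), (iv) on the partitions.

## 3. Flips

**Lemma 1.** *Let $A,A'$ be adjacent along the wall of $\beta$, where $\beta$ is positive on $A$ and $(\beta,\theta)>0$. Then $F_\beta$ maps $A$-paths to $A'$-paths, and it preserves $\boldsymbol\lambda$ and $\operatorname{wt}+D$. Moreover, (A) holds.*

*Proof.* We may take $A=A_0$ and $\beta=\alpha_i$. By (M1) we may use a line with $\beta_1=\alpha_i$. Then $c_1=\varepsilon_i(\pi)=-\min h_1$ and $\operatorname{wt}\pi_1=\operatorname{wt}\pi+c_1\beta_1$.

Put $b'=e_i^{\max}b(\pi)$. We have $b(f_i^{\max}\pi)=f_i^kb'$ with $k=\langle\kappa(\pi)+\operatorname{wt}b',\alpha_i^\vee\rangle$. This $k$ satisfies the bound in (M3), so
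$$e_i^{*\max}\,b(f_i^{\max}\pi)=\sigma_ib'.$$
By (1), (M2) and (M3), the $A_1$-path $\pi_1$ has lower coordinates $c_2,c_3,\dots$ and multipartition $\boldsymbol\lambda$. Induction gives (A). ∎

**Lemma 2 (unflipping).** *Let a minimal gallery from $A$ to $A'$ cross the walls of $\gamma_1,\dots,\gamma_n$, all positive on $A$. Suppose $\langle\nu,\gamma_k^\vee\rangle>0$ for all $k$. Let $\eta=\eta'*\pi_{M\nu}$ be an $A'$-path with $M\ge C_0\sup|\eta'|$, where $C_0$ depends only on $\nu$ and the gallery. Then there is a unique $A$-path $\zeta$ with*
$$F_{\gamma_n}\cdots F_{\gamma_1}\zeta=\eta,\qquad \operatorname{wt}\zeta=\operatorname{wt}\eta .$$
*Up to the identifications by $W$, it is obtained from $\eta$ by a fixed sequence of operators $e_i^{\max}$.*

*Proof.* Take the last step of the gallery to be from $A_0$ to $s_iA_0$. The function $\langle s_i\eta,\alpha_i^\vee\rangle$ is minimal at the endpoint, so $\varphi_i(s_i\eta)=0$. Hence $e_i^{\max}s_i\eta$ is the unique path with $\varepsilon_i=0$ whose flip is $\eta$. By (1), it still ends with a segment of direction $\nu$, shortened by $O(\sup|\eta'|)$. Now use induction. For uniqueness, equality of the weights forces $\varepsilon_i=0$ at every step. ∎

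## 4. Scaling limits

Let $N$ run through an unbounded set of positive integers. Write $b_N\approx b$ if, for one fixed word,
$$b_N=f_{j_1}^{m_1(N)}\cdots f_{j_l}^{m_l(N)}1,\qquad b=f_{j_1}^{m_1}\cdots f_{j_l}^{m_l}1,\qquad m_k(N)=Nm_k+O(1).$$

**Lemma 3.**

*(a) The relation $\approx$ is preserved by $*$ and by $e_i^{\max}$. Each string coordinate of $b_N$ is $N$ times that of $b$, up to $O(1)$. In particular the limit $b$ is unique.*

*(b) Let $\pi^N,\pi\in\mathcal P$ satisfy $\sup|\pi^N-N\pi|=O(1)$. Suppose that the $\pi^N$ have boundedly many linear pieces, with directions on finitely many rays. Then $b(\pi^N)\approx b(\pi)$.*

*Proof.* (a) Apply to $b$ the Kashiwara embeddings for $j_l,\dots,j_1$ in turn. By the tensor product rule and induction on $l$, the image is
$$1\otimes b_{j_1}(-x_1)\otimes\dots\otimes b_{j_l}(-x_l), \tag{3}$$
where $x$ is a continuous, piecewise linear, homogeneous function of $m$. Then $b^*=f_{j_l}^{x_l}\cdots f_{j_1}^{x_1}1$, and $x_l,x_{l-1},\dots$ are string coordinates of $b^*$. Thus $b_N^*\approx b^*$.

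Arbitrary letters with exponent zero may be appended to the word. So the other assertions hold for $b_N^*\approx b^*$. Applying $*$ again gives them for $b_N\approx b$.

(b) By (1), $e_i^{\max}$ is homogeneous and Lipschitz. It therefore suffices to find one word whose operators $e_j^{\max}$ make $\pi$ and all the $\pi^N$ dominant.

After dilating, each path is a tensor product of boundedly many extremal elements $\pi_{w\Lambda}$, with $w$ in a finite set. Embed each factor in $B(\infty)\otimes T_\Lambda$ and use (3) for a reduced word of $w$. We get a tensor product of factors $1$, $t_\Lambda$ and $b_j(\cdot)$. Only finitely many patterns occur, and the $e_i$ preserve the pattern.

Suppose a prefix is killed by all $e_i$. Raising operators never change it again. If the next factor is $b_j(\cdot)$, then $e_j^{\max}$ extends the property to that factor. A factor $t_\Lambda$ is harmless. So is a factor $1$, since the prefix before it has dominant weight. Hence any word containing all the patterns as subwords works. ∎

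Let $b_L(\boldsymbol\mu)$ be the element whose $L$-datum is $\boldsymbol\mu$ with no real part. Let $b_L(\boldsymbol\mu;\gamma)$ have in addition the coefficient $1$ at $\gamma$.

**Lemma 4.**

*(a) If $b_N\approx b$, then $c_n(b_N)=Nc_n(b)+O(1)$ for each $n$. The relation persists if, for $n$ in a fixed finite set, we reset $c_n(b)$ to $c_n'$ and $c_n(b_N)$ to $Nc_n'+O(1)$.*

*(b) Let $z\ge\mu_1^a$, and let $\gamma_0$ be an upper root of minimal length in $\Phi_a$. Then $b_L(N\boldsymbol\mu;\,Nz\delta_a+\gamma_0)\approx b_L(\boldsymbol\mu\cup z)$.*

*Proof.* (a) By (M2) and (M3), reading or resetting finitely many coordinates is a fixed sequence of operations $*$, $e_i^{\max}$ and $f_i^k$. The exponents for $b_N$ are $N$ times those for $b$, up to $O(1)$. Apply Lemma 3(a).

(b) We also prove $b_L(N\boldsymbol\mu)\approx b_L(\boldsymbol\mu)$ for all $L$, by induction on the number of parts. By (M4), $b_L(\boldsymbol\mu\cup z)$ arises from $b_{L'}(\boldsymbol\mu)$ by resetting two coordinates to $m',m''$. Both $b_L(N(\boldsymbol\mu\cup z))$ and $b_L(N\boldsymbol\mu;Nz\delta_a+\gamma_0)$ arise from $b_{L'}(N\boldsymbol\mu)$ by resetting the same coordinates to $Nm'+O(1)$ and $Nm''+O(1)$. Apply (a). ∎

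## 5. Combs

In §§5–6 the line $L$ is generic. In this section $n$ is large and implied constants do not depend on $n$. Choose $p_n=p-R_n\theta\in A_n$, so that $R_n\asymp n$. Write $\operatorname{dist}_n=\operatorname{dist}_{A_n}$.

Let $\Sigma^+$ be the set of roots positive on $\theta$. Take a bounded point of $E$, a root $a\in\Sigma^+$ and a bounded integer $k\ge1$. Counting walls in each parallel family shows that translation by $-ka^\vee$ lowers $\operatorname{dist}_n$ of this point by
$$k\sum_{a'\in\Sigma^+}a'(a^\vee)=2k\operatorname{ht}(a^\vee). \tag{4}$$

### Definition

Fix $a\in\Pi$. Let $\beta^-$ be the last root of $\Phi_a$ among $\beta_1,\dots,\beta_n$, and let $\beta^+$ be the next one in the sequence. Put $d^\pm=d_{\beta^\pm}$. Then $\{\beta^+,-\beta^-\}$ is a base of $\Phi_a$, and
$$\delta_a=d^+\beta^+-d^-\beta^- .$$
The element $\tau_a=s_{\beta^+}s_{\beta^-}$ is translation by $-a^\vee$ on $E$, so it does not depend on $n$.

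The forms $x^\pm=\langle\,\cdot\,,(\beta^\pm)^\vee\rangle/d^\pm$ induce the same form $x_a$ on $V$. On a fixed level $\ell>0$ their difference $x^+-x^-$ is a constant $g>0$. Neither $x_a$ nor $g$ depends on $n$.

Let $\nu\in W\Lambda$ have level $\ell$, and let $Z=(Z^a)_{a\in\Pi}$ be a multipartition. List its parts $z_1,\dots,z_m$, with colours $a_1,\dots,a_m$, in increasing order of $z_k/x_{a_k}(\theta)$. By genericity, ties occur only between equal parts of equal colour. Define $\nu^{(m)}=\nu$ and $\nu^{(k)}=\tau_{a_k}\nu^{(k-1)}$.

The *comb* $\mathsf C_n(Z,\nu)$ is the path from $0$ which follows $\nu^{(0)},\dots,\nu^{(m)}$ in turn, with a *tooth* between consecutive directions. Take $\beta^\pm$, $x^\pm$ and $g$ for the colour $a_k$. The $k$-th tooth has direction $s_{\beta^-}\nu^{(k-1)}$ and occupies the time interval
$$\Bigl[\frac{y^-}{X},\ \frac{y^+}{X-g}\Bigr],\qquad X=x^-(\nu^{(k-1)})=\ell R_n\,x_{a_k}(\theta)+O(1), \tag{5}$$
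where $y^-=y^+=z_k$.

The preceding tooth ends no later than $z_k/(X+g)$. If it has the same size and colour, equality holds, because its value of $X$ is larger by $2g$. Otherwise there is a gap of order $1/n$. So the comb is well defined, and all teeth occur at times $O(1/n)$.

The two folds of a tooth use the roots $-\beta^-$ and $\beta^+$, with $q=d^-y^-$ and $q=d^+y^+$. Each lowers $\operatorname{dist}_n$, and by (4) the total drop is $2$. Hence the comb is an LS path for $A_n$. By (2), it equals $t\nu^{(k)}$ modulo $\delta$ between teeth, and it equals $t\nu-|Z|$ after the last tooth.

In a *skew comb*, the last tooth is allowed any parameters $y^-\ge y^+\ge z_m$ for which (5) has positive length.

**Lemma 5.** *We have $F_{\beta_{n+1}}\mathsf C_n(Z,\nu)=\mathsf C_{n+1}(Z,\nu)$. If $\beta_{n+1}\in\Phi_a$ with $a\in\Pi$, the local minima of $\langle\mathsf C_n,\beta_{n+1}^\vee\rangle$ at positive times have the values $d_{\beta_{n+1}}Z^a_j$. Otherwise there are none.*

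*Skew combs flip to skew combs with the same final ray. The parameters of the last tooth change by $(y^-,y^+)\mapsto(2y^--y^+,\,y^-)$ when $\beta_{n+1}$ has its colour, and are otherwise unchanged.*

*Proof.* Put $\beta=\beta_{n+1}$. The function $h=\langle\mathsf C_n,\beta^\vee\rangle$ increases strictly outside the teeth.

The direction of a tooth of colour $a$ gives the point $p_n+R_ns_a\theta+O(1)$ of $E$. If $\beta\notin\Phi_a$, then $\langle s_a\theta,\beta^\vee\rangle>0$ because $a$ is simple. So $h$ increases on that tooth too.

If $\beta\in\Phi_a$, then $\beta=\beta^+$. Just before the tooth $h/d^+$ equals $t(X+g)$, and on the tooth it has slope $-(X-g)$. It therefore has a local minimum of value $2y^--y^+$ at the end of the tooth.

This value was reached earlier at the time $t_0=(2y^--y^+)/(X+g)$, which is not before the end of the previous tooth. So the flip reflects the directions on $[t_0,\,y^+/(X-g)]$. They become $s_{\beta^+}\nu^{(k-1)}$ on $[t_0,\,y^-/X]$ and $\nu^{(k)}$ afterwards. This is the asserted tooth at stage $n+1$, where $\beta^+$ becomes $\beta^-$ and $X$ becomes $X+g$. The final ray does not move, because $\min h=0$. ∎

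### Every path develops a comb

**Proposition 6.** *For $\pi\in\mathcal P$ there are $\epsilon>0$, a weight $\nu$ and a multipartition $Z=Z(\pi)$ such that $\pi_n=\mathsf C_n(Z,\nu)$ on $[0,\epsilon]$ for all large $n$. Moreover $\min_{t\ge\epsilon}h_n(t)\to\infty$.*

*Proof.* Let $\Lambda=\Lambda^{(1)}$ have level $\ell$. Let $\nu_j,t_j,\gamma_j,q_j$ be the data of $\pi_n|_{[0,1]}$, which is an LS path for $A_n$. Every direction of $\pi_n$ is dominated by the shape of its factor, and $\operatorname{wt}\pi_n\ge\operatorname{wt}\pi$. Therefore
$$\int_0^1\operatorname{ht}\bigl(\Lambda-\pi_n'(t)\bigr)\,dt\le K, \tag{6}$$
with nonnegative integrand. By the formula for translations in $W$, we have $\operatorname{ht}(\Lambda-\mu)\asymp|\bar\mu|^2$ for $\mu\in W\Lambda$ with $|\bar\mu|$ large.

*Step 1: boundedly many folds matter.* A flip by $\beta_n$ replaces a direction $\mu$ by $\mu$ or $s_{\beta_n}\mu$. Both have $\operatorname{dist}_n\le\operatorname{dist}_{n-1}(\mu)+1$. Hence $\operatorname{dist}_n\nu_0\le n+O(1)$.

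By (6), some direction $\nu_m$ followed during $[\frac12,1]$ is bounded, so $\operatorname{dist}_n\nu_m=n+O(1)$. Thus $m=O(1)$. We consider only the folds $j\le m$, which include all folds before time $\frac12$.

*Step 2: near and far folds.* Put $v_j=\bar\nu_j-p_n$ and $\|v\|=\sum_{a\in\Sigma^+}|a(v)|$. Then $\operatorname{dist}_n\nu_j=\|v_j\|+O(1)$. We show by descending induction that
$$v_j=R_nu_j\theta+O(1),\qquad u_j\in W(\Sigma),$$
starting from $u_m=1$.

Let $a\in\Sigma$ be a positive multiple of the gradient of $\gamma_j^\vee$. Then $v_{j-1}=v_j-xa^\vee$ with $x=a(v_j)+\omega>0$, where $\omega>0$ is proportional to the distance from $p_n$ to the wall of $\gamma_j$. Put $x_0=\max(0,a(v_j))$, so that $x_0<x$.

The function $\phi(y)=\|v_j-ya^\vee\|$ is convex. The vector $v_j-x_0a^\vee$ is $v_j$ or $s_av_j$. It is regular and $a$ is negative on it. Hence $\phi(x_0)=\|v_j\|$ and $\phi'(x_0)\ge2$. Since $\phi(x)=\|v_j\|+O(1)$, we get $x=x_0+O(1)$. There are two cases.

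- *Near fold* ($x_0=0$). Then $u_{j-1}=u_j$ and $\langle\nu_j,\gamma_j^\vee\rangle=O(1)$. As $q_j\ge1$, we have $t_j\ge\epsilon_0$ for a fixed $\epsilon_0>0$.
- *Far fold* ($x_0>0$). Then $\omega=O(1)$, $u_{j-1}=s_au_j$, and
$$\langle\nu_j,\gamma_j^\vee\rangle=\ell R_n\langle u_j\theta,\gamma_j^\vee\rangle+O(1),\qquad\langle u_j\theta,\gamma_j^\vee\rangle>0. \tag{7}$$

If $u_j=1$, then $\nu_j$ is bounded. If $u_j\ne1$, then $|\bar\nu_j|\asymp n$, and by (6) this direction is followed for a time $O(n^{-2})$. Since $q_1\ge1$ gives $1/t_1=O(n)$, it follows that $u_0=1$.

*Step 3: clusters.* A *cluster* is a string of folds $j_1\le j\le j_2$, with $j_1<j_2$, such that $u_{j_1-1}=u_{j_2}=1$ and $u_j\ne1$ in between. Every far fold lies in a cluster, and each cluster lasts a time $O(n^{-2})$.

Consider a cluster with $t_{j_1}\le\epsilon$, where $\epsilon<\min(\epsilon_0,\frac12)$ is a small constant. All its folds are far. Modulo $\delta$, the path moves by $O(1/n)$ during the cluster. So (2) gives
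$$t_{j_1}(\nu_{j_2}-\nu_{j_1-1})=\sum_{j=j_1}^{j_2}q_j\gamma_j+O(1/n)\quad\text{in }V.$$
The sum lies in the image of $Q$ in $V$, which is a lattice. The vector $\nu_{j_2}-\nu_{j_1-1}$ is a bounded nonzero element of this lattice. For $\epsilon$ small enough, independently of $n$, we conclude that
$$\sum_{j=j_1}^{j_2}q_j\gamma_j\in\mathbb Z\delta,\qquad t_{j_1}=O(1/n). \tag{8}$$

*Step 4: such a cluster is a tooth.* By (7) and (8), the $q_j$ are bounded and
$$\frac{q_j}{\langle u_j\theta,\gamma_j^\vee\rangle}=\ell R_nt_{j_1}+O(1/n)\qquad(j_1\le j\le j_2).$$
The left sides lie in a fixed finite set, so they are equal. By genericity, the gradients of the $u_j^{-1}\gamma_j^\vee$ are all proportional to one $a\in\Sigma^+$. Thus $u_{j-1}=u_js_a$ throughout. The cluster therefore has exactly two folds, and both use roots of $\Phi_a$.

By (7), $(\gamma_{j_1},\theta)<0<(\gamma_{j_2},\theta)$. Both roots are positive on $A_n$, so $A_n$ lies between their walls. The product of the two reflections is then translation by $-ka^\vee$, where $k\ge1$ is the number of strips between the walls.

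This translation lowers $\operatorname{dist}_n$ by $2$. By (4), $k=1$ and $a\in\Pi$. Hence the two roots are $-\beta^-$ and $\beta^+$. By (8), $(q_{j_1},q_{j_2})=z(d^-,d^+)$, and $z$ is an integer because one of $d^\pm$ equals $1$.

So $\pi_n=\mathsf C_n(Z_n,\nu(n))$ on $[0,\epsilon]$, with $(Z_n,\nu(n))$ in a fixed finite set.

*Step 5: stabilisation.* Let $r_n(t)=h_n(t)-\min_{s\ge t}h_n(s)$. The first $n$ flips increase $\pi(T)-\pi(t)$ by $\sum_{k\le n}r_k(t)\beta_k$. This sum has height at most $K$, since directions are dominated by their shapes. So $r_n\le K$.

Now $h_{n+1}(\epsilon)=2h_{n+1}(\epsilon/2)\asymp n$. For $s\ge\epsilon$ this gives
$$h_{n+1}(s)\ge h_{n+1}(\epsilon)-K>h_{n+1}(\epsilon/2).$$
This proves the last assertion of the proposition. It also shows that the flip on $[0,\epsilon/2]$ is computed on the comb alone. By Lemma 5, the pair $(Z_n,\nu(n))$ is eventually constant. ∎

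## 6. Proof of (B)

By Lemma 5 and Proposition 6, it suffices to prove $Z(\pi)=\boldsymbol\lambda(\pi)$. The threshold $K$ is then correct, since $d_\beta\lambda_j^a\le\operatorname{ht}|\boldsymbol\lambda|\le K$.

Replacing $\pi$ by the $A_n$-path $\pi_n$ changes neither $Z$ nor $\boldsymbol\lambda$. For large $n$ it makes $D=0$.

### 6.1. Truncation gives $|Z|\le|\boldsymbol\lambda|$

Let $N$ run through the large multiples of a common denominator of the break times of $\pi$. Put
$$\pi^N(t)=N\bigl(\pi(\max(t,1/N))-\pi(1/N)\bigr).$$
This is a concatenation of straight LS paths, and $b(\pi^N)\approx b(\pi)$ by Lemma 3(b). Flips commute with this operation, because $r(t)$ depends only on the future of the path. Hence
$$c_n(\pi^N)\beta_n=N\bigl(c_n(\pi)\beta_n+\pi_{n-1}(1/N)-\pi_n(1/N)\bigr). \tag{9}$$

For fixed $N$ and large $n$ we have $\pi_n(1/N)=\nu/N-|Z|$. Summing (9) gives $D(\pi^N)=N(D(\pi)+|Z|)+O(1)$.

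Choose $m$ such that $c_{-k}(\pi)=0$ for $k>m$. By (M1) and Lemma 4(a),
$$|\boldsymbol\lambda(\pi^N)|+\sum_{k>m}c_{-k}(\pi^N)\beta_{-k}=N\bigl(|\boldsymbol\lambda(\pi)|-|Z(\pi)|\bigr)+O(1). \tag{10}$$
The left side is nonnegative, so $|Z|\le|\boldsymbol\lambda|$.

### 6.2. Counting gives $|Z|=|\boldsymbol\lambda|$

Write $\pi=\pi'*\pi''$, where $\pi'$ is the first factor, of shape $\Lambda$. Associate to $\pi$ the element
$$x=\pi'\otimes b(\pi'')\in\mathcal B:=B(\Lambda)\otimes B(\infty).$$
By the tensor product rule, $b(\pi)$ depends only on $x$. So does $\pi_n|_{[0,1]}$, since the flips on $[0,1]$ depend on $\pi''$ only through the numbers $c_k(\pi'')$. Thus $D$, $\boldsymbol\lambda$ and $Z$ are functions on $\mathcal B$.

Every $x\in\mathcal B$ is represented by a path with $\pi''$ of shape $M\rho$, for $M$ large. Increasing $M$ only lengthens a final segment of direction $\rho$. Letting $M\to\infty$ shows that $b$ maps each component of $\mathcal B$ bijectively onto $B(\infty)$.

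Fix a weight $\mu$. Let $\mathcal X$ be the finite set of $x\in\mathcal B$ of weight $\mu$ with $D(x)=0$. Let $\mathcal Y$ be the set of pairs $(x_0,Y)$, with $x_0\in\mathcal B$ and $Y$ a multipartition, such that
$$D(x_0)=0,\qquad\boldsymbol\lambda(x_0)=\emptyset,\qquad\operatorname{wt}x_0-|Y|=\mu .$$
By (M1), there is a bijection $\mathcal X\to\mathcal Y$ with second coordinate $\boldsymbol\lambda(x)$. We now construct an injection $\iota:\mathcal Y\to\mathcal X$ with $Z(\iota(x_0,Y))=Y$.

Choose $\epsilon$, and then $n$, so that for each of the finitely many elements of $\mathcal B$ of weight $\ge\mu$:

- Proposition 6 holds from stage $n$ on;
- $c_k=0$ for all $k>n$.

We also take $n$ so large that all the combs involved have their teeth before time $\epsilon$.

Let $\pi$ represent $x_0$. By §6.1, $Z(x_0)=\emptyset$, so $\pi_n(t)=t\nu$ on $[0,\epsilon]$. Replace this initial segment by $\mathsf C_n(Y,\nu)$. The LS conditions involve only times and directions, so the result is an $A_n$-path $\eta$. Its weight is $\operatorname{wt}\pi-|Y|$.

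For $M$ large, Lemma 2 gives $\zeta$ with $\zeta_n=\eta$ and $c_1(\zeta)=\dots=c_n(\zeta)=0$. Let $\iota(x_0,Y)$ be its class in $\mathcal B$, which has weight $\mu$. By the choice of $n$, it lies in $\mathcal X$ and its comb is $Y$. From it we recover $\eta$, then $Y$ and $\pi_n$, and then $\pi$ by the uniqueness in Lemma 2.

So $\iota$ is injective, hence bijective, and
$$\sum_{x\in\mathcal X}|Z(x)|=\sum_{(x_0,Y)\in\mathcal Y}|Y|=\sum_{x\in\mathcal X}|\boldsymbol\lambda(x)|.$$
With §6.1, this forces $|Z|=|\boldsymbol\lambda|$ whenever $D=0$, and hence always.

### 6.3. The comb determines $\boldsymbol\lambda$

Suppose $\pi$ and $\eta$ develop the same comb $(Z,\nu)$. After enough flips, we may assume that both have $D=0$ and that $\pi_n=\eta_n$ on $[0,\epsilon]$ for all $n\ge0$. Compare the $L$-data of the truncations $\pi^N$ and $\eta^N$.

- Their lower coordinates agree, by (9).
- Their combs are empty, since for large $n$ the paths $\pi_n$ and $\eta_n$ are straight on $[1/N,\epsilon]$. By §6.2, their multipartitions are empty.
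- By §6.2, the right side of (10) is $O(1)$. So their upper coordinates vanish beyond an index $m'$ independent of $N$.

Reset $c_{-1},\dots,c_{-m'}$ to zero. Then $b(\pi^N)$ and $b(\eta^N)$ become equal. By Lemma 4(a) and uniqueness of limits, so do $b(\pi)$ and $b(\eta)$. Hence $\boldsymbol\lambda(\pi)=\boldsymbol\lambda(\eta)$.

### 6.4. Identification

We prove $\boldsymbol\lambda=Z$ for all paths by induction on the number of parts of $Z$. The empty case follows from §6.2. By §6.3 and Lemma 5, it suffices to treat the $A_n$-path
$$\eta=\mathsf C_n(Z,\nu)|_{[0,M]},$$
with $n$ large and fixed, and $M$ a large integer. Let its last tooth have colour $a$ and size $z$. Then $Z=Z'\cup z$, and $z$ is a largest part of $Z^a$.

Let $A$ be the alcove containing $\bar\nu-s\theta$ for small $s>0$. Since $p_n\in\bar\nu-C$, a root $\gamma$ that is positive on $A$ and negative on $A_n$ satisfies $\langle\nu,\gamma^\vee\rangle>0$ and $(\gamma,\theta)>0$. So Lemmas 1 and 2 apply to a minimal gallery from $A$ to $A_n$.

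Choose $\gamma_0\in\Phi_a$ of minimal length, positive on $A$, with $(\gamma_0,\theta)<0$. It is also positive on $A_n$. The vector $\gamma_N=Nz\delta_a+\gamma_0$ is a real root. Write
$$\gamma_N=N\bigl(y^+d^+\beta^+-y^-d^-\beta^-\bigr).$$
Then $y^->y^+\ge z$ and $y^\pm=z+O(1/N)$.

For large $N$, let $\tilde\eta^N$ be $N$ times the skew comb on $[0,M]$ with these parameters. The numbers $Ny^\pm d^\pm$ are integers, so $\tilde\eta^N$ is an LS path of shape $NM\Lambda$ for $A_n$. Its weight is $NM\nu-N|Z'|-\gamma_N$. By Lemma 3(b), $b(\tilde\eta^N)\approx b(\eta)$.

By Lemma 5, further flips do not move the endpoint of $\tilde\eta^N$, so $D(\tilde\eta^N)=0$. After $j$ further flips of colour $a$, its last tooth starts at time
$$\frac{y^-+j(y^--y^+)}{X+jg}\ \longrightarrow\ \frac{y^--y^+}{g}>0\qquad(j\to\infty).$$
This tooth stays away from time zero, so $Z(\tilde\eta^N)=NZ'$. By induction, $\boldsymbol\lambda(\tilde\eta^N)=NZ'$.

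Unflip $\eta$ and $\tilde\eta^N$ to $A$-paths $\zeta$ and $\zeta^N$ by Lemma 2. One value of $M$ works for all large $N$. By Lemma 3(a), $b(\zeta^N)\approx b(\zeta)$. By Lemma 1, $D(\zeta^N)=0$ and $\boldsymbol\lambda(\zeta^N)=NZ'$.

The path $\zeta^N$ is an LS path for $A$, and $\nu$ is dominant for $A$. Its highest weight is therefore $NM\nu$, and (M1) gives $U(\zeta^N)=\gamma_N$.

In $V$, the root $\gamma_N$ lies on an extreme ray of the cone of upper roots, and it is shortest on that ray. So it is not a sum of two or more upper roots. For a line $\tilde L$ based in $A$ with direction $\theta$, Lemma 4(b) now gives
$$b(\zeta^N)=b_{\tilde L}(NZ';\gamma_N)\approx b_{\tilde L}(Z).$$
Limits are unique, so $b(\zeta)=b_{\tilde L}(Z)$. Thus $\boldsymbol\lambda(\eta)=\boldsymbol\lambda(\zeta)=Z$, which proves (B). ∎

## 7. Proof of (C)

Write $x\simeq x'$ if an isomorphism of connected crystals takes $x$ to $x'$. Let $\mu$ be dominant integral. Let $y\otimes z$ be the image of $b^*$ under the embedding of $B(\infty)$, up to a shift of weights, in $B(\mu)\otimes B(\infty)$ that sends $1$ to $\pi_\mu\otimes1$. We claim that
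$$\pi_\mu\otimes b\ \simeq\ z^*\otimes t_{\operatorname{wt}y}. \tag{11}$$

This holds for $b=1$. Assume it for some $b$ with $\varepsilon_i^*(b)=0$. By induction on height, it is enough to deduce it for $f_i^{*m}b$.

Put $k=\varepsilon_i(z)$ and $q=\langle\operatorname{wt}y,\alpha_i^\vee\rangle$. From $\varepsilon_i(y\otimes z)=0$ we get $\varphi_i(y)=q\ge k$. So the second factor of $f_i^m(y\otimes z)$ is $f_i^{m'}z$, where $m'=\max(0,m+k-q)$.

On the other hand, (11) and two Kashiwara embeddings give
$$\pi_\mu\otimes f_i^{*m}b\ \simeq\ (e_i^{\max}z)^*\otimes b_i(-k)\otimes t_{\operatorname{wt}y}\otimes b_i(-m).$$
The product of the last three factors has $\varepsilon_i=\max(k,\,m+2k-q)=k+m'$. It generates a single infinite $i$-string, on which the other $\varepsilon_j$ equal $-\infty$. Hence it is $\simeq b_i(-k-m')\otimes t_{\mu'}$ for some $\mu'$. The whole expression is therefore $\simeq(f_i^{m'}z)^*\otimes t_{\mu'}$, and comparing weights identifies $\mu'$. This proves (11).

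Now let $b=b(\pi)$. Since $\varepsilon_i^*(b^*)\le M$ for all $i$, there is an LS path $\xi$ of shape $M\rho$ on $[0,M]$ with $b(\xi)=b^*$. For an integer $t$ and $\mu=t\rho$, we have $y=\xi|_{[0,t]}$. So (11) gives
$$\kappa(\pi_{t\rho}*\pi)=\kappa(\pi)+\xi(t).$$
Dilation by $N$ multiplies string coordinates by $N$, and the map $m\mapsto x$ in (3) is homogeneous. Hence $b(N\xi)=b(N\pi)^*$, and the last identity extends to rational $t$. Thus $\pi^\dagger=\xi$.

Finally, by (M2) and (M3), $c_{-n}(b)$ is the $n$-th lower coordinate of $b^*$ for the reversed line. Applying (A) to $\pi^\dagger$ and that line, the upper vertices are
$$\kappa(\pi)-\sum_{k=1}^n c_{-k}\beta_{-k}=\operatorname{wt}\pi+M\rho-\operatorname{wt}\pi_n^\dagger .$$
By (A), the lower vertices are the $\operatorname{wt}\pi_n$. This proves (C). ∎
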